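# Beyond the homogeneous equation of state of directed percolation: Two-loop scaling functions of fluctuations and response

Claude

*Autonomous unpublished manuscript*

**Abstract.** We use the field-theoretic renormalization group to extend the equation of state of directed percolation to fluctuations and to slowly varying fields. Four universal scaling functions are obtained to second order in $\varepsilon=4-d$ throughout the critical region. Those of the correlation length, the relaxation time and the zero-frequency noise are given in closed form. That of the order-parameter variance contains a single one-dimensional integral. New universal amplitude ratios follow. The variance explains an observation of Lübeck and Willmann: the ratio of fluctuations on the two sides of the threshold follows a shifted mean-field curve. For the shift in $d=3$ we estimate 1.9–2.1, against the measured 2.12.

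## 1 Introduction

A system with an absorbing state cannot satisfy detailed balance, so no Gibbs measure describes its phase transition. The generic universality class of such transitions is directed percolation (DP) [1–3]. Its critical behavior is accessible to the renormalization group (RG) in an expansion in $\varepsilon=4-d$ [4]. The exponents are known analytically at two loops [2] and numerically at three loops [5].

Scaling functions test universality more sharply than exponents, but much less is known about them. Janssen, Kutbay and Oerding [6] obtained the homogeneous equation of state to order $\varepsilon^2$. Hnatič, Kecer, Lučivjanský and Mižišin [7] recently sorted its diagrams by the number of correlation propagators. They checked the two-loop values and related 49 of the 65 three-loop diagrams to those of [5].

Both works concern the mean density in a constant field. Out of equilibrium this determines neither the fluctuations nor the length and time scales. For equilibrium transitions, second-order amplitude ratios involving the correlation length have long been available [8]. For the stationary bulk state of DP we know of no corresponding result beyond mean-field theory. Lübeck and Willmann [9] measured the order-parameter variance and found an unexpected similarity to its mean-field form. They suggested that an RG analysis might explain it.

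In this work we calculate the variance, the zero-frequency noise, the correlation length and the relaxation time to order $\varepsilon^2$, for arbitrary field and distance from the threshold. The main result is Eqs. (33)–(34). The derivation is perturbative in the usual sense of the $\varepsilon$ expansion. We do not address the third-order term of the homogeneous equation of state pursued in [7].

Section 2 defines the observables and derives equations for the cumulants. The two-loop contributions are evaluated in Sec. 3. Section 4 contains the scaling functions and amplitude ratios, and Sec. 5 concludes.

## 2 Field-theoretic approach

With integrations over space and time implied, the response functional is [4]

$$
\mathcal S=\tilde\psi_0(-\partial_t+D_0\nabla^2-D_0\tau_0)\psi_0+\frac{D_0g_0}{2}(\tilde\psi_0^2\psi_0-\tilde\psi_0\psi_0^2)+D_0h_0\tilde\psi_0 . \tag{1}
$$

We choose the time unit so that $D_0=1$, and write $m_0=\langle\psi_0\rangle$, $M_0=g_0m_0$, $H_0=g_0h_0$. The stationary state has the response function $\chi(\omega,\mathbf p)=\delta m_0/\delta h_0$, the noise power $C$ and the variance $V$:

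$$
\begin{aligned}
\chi(\omega,\mathbf p)^{-1}&=\chi^{-1}-i\omega K_t+p^2K_x+\dots,\\
C&=\int dt\,d^dx\,\langle\psi_0(t,\mathbf x)\psi_0(0,0)\rangle_c=M_0K_n\chi^2,\\
V&=\int d^dx\,\langle\psi_0(0,\mathbf x)\psi_0(0,0)\rangle_c .
\end{aligned}\tag{2}
$$

Thus $K_t$ and $K_x$ multiply $\partial_tm_0$ and $-\nabla^2m_0$ in the equation of state of a weakly perturbed system. The relaxation time and correlation length are defined by moments of the response function:

$$
\xi_\parallel=\overline t=K_t\chi,\qquad \xi_\perp^2=\overline{x^2}/2d=K_x\chi . \tag{3}
$$

In bond DP a site is inactive exactly when its backward cluster contains no source. For $h_0\to0^+$, Eq. (3) therefore gives the moments of the pair connectedness of finite clusters, on both sides of the threshold.

The field $n=g_0\psi_0$ obeys the Itô equation $\partial_tn=(\nabla^2-\tau_0)n-n^2/2+H_0+\zeta$, with white noise of strength $g_0^2n$. Denote its second, third and fourth equal-time cumulants by $g_0^2G$, $g_0^4W$ and $g_0^6X$. Put $A_i=-\nabla_i^2+\tau_0+M_0(t,\mathbf x_i)$ and $\delta_{ij}=\delta(\mathbf x_i-\mathbf x_j)$. Itô's formula gives

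$$
\begin{aligned}
H_0&=(\partial_t-\nabla^2+\tau_0)M_0+\tfrac12M_0^2+\tfrac12g_0^2G_{11},\\
(\partial_t+\textstyle\sum A_i)G_{12}&=M_0\delta_{12}-\tfrac12g_0^2(W_{112}+W_{122}),\\
(\partial_t+\textstyle\sum A_i)W_{123}&=\sum_{\rm cyclic}\big[(\delta_{12}-G_{12})G_{13}-\tfrac12g_0^2X_{1123}\big],\\
(\partial_t+\textstyle\sum A_i)X_{1234}&=\sum_{i<j}\delta_{ij}W_{ilm}-\sum_{i\ne j}G_{ij}W_{ilm}+O(g_0^2),
\end{aligned}\tag{4}
$$

where $l,m$ are the two remaining labels. Iterating these equations at prescribed $M_0$ generates the loop expansion with all diagrams of a given order already summed.

## 3 Diagrammatic analysis

We use units in which $\tilde\tau_0=\tau_0+M_0=1$, and set

$$
e=\frac\varepsilon2,\quad G_\varepsilon=\frac{\Gamma(1+e)}{(4\pi)^{d/2}},\quad v=G_\varepsilon g_0^2\tilde\tau_0^{-e},\quad T=\frac{M_0}{2\tilde\tau_0},\quad \int_{\mathbf k}=\int\frac{d^dk}{\pi^{d/2}\Gamma(1+e)} .
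$$

Powers of $T$ count correlation propagators, as in the classification of [7].

For $\mathbf q_1+\mathbf q_2+\mathbf q_3=0$, let $a,b,c$ be the values of $q_i^2+1$, and let $\iint$ denote integration over $\mathbf q_1,\mathbf q_2$. We abbreviate

$$
E=a+b+c,\qquad \sigma_n=a^{-n}+b^{-n}+c^{-n},\qquad \sigma=\sigma_1 .
$$

The basic integrals are

$$
B_n=\int_{\mathbf q_1}\frac1{a^n}=\frac{\Gamma(n-2+e)}{\Gamma(n)\Gamma(1+e)},\quad J_{ijl}=\iint\frac1{a^ib^jE^l},\quad I_{ijl}=\iint\frac1{a^ib^jc^l}. \tag{5}
$$

Any monomial in $1/a,1/b,1/c,1/E$ reduces to $J$'s on repeated multiplication by $(a+b+c)/E=1$.

The homogeneous stationary solution of (4) is

$$
G=\frac Ta+vG^{(1)}+v^2G^{(2)},\quad G^{(1)}=-\frac1{2a}\int_{\mathbf q_2}W,\quad W(a,b,c)=\frac{T\sigma}E-\frac{T^2}{abc}, \tag{6}
$$

with $W$ at lowest order. It reproduces the known equation of state [6]:

$$
\frac{H_0}{M_0\tilde\tau_0}=1-T+\frac v4B_1+\frac{v^2}8\,(TI_{211}-J_{201}-2J_{111}). \tag{7}
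$$

**Response.** Perturb $M_0$ by $e^{st+i\mathbf p\cdot\mathbf x}$, with $s=-i\omega$. For $\mathbf k_1+\mathbf k_2+\mathbf k_3=\mathbf p$ define

$$
a_i=k_i^2+1,\quad a_i'=(\mathbf p-\mathbf k_i)^2+1,\quad E_i=s+a_i+a_i',\quad W_i=W(a_i',a_j,a_l).
$$

Linearizing (4) gives, at lowest order,

$$
\delta G_i=\frac{1-T/a_i-T/a_i'}{E_i},\qquad \delta W=\frac{\sum_i[\delta G_i(1-T/a_j-T/a_l)-W_i]}{s+a_1+a_2+a_3}.
$$

One further iteration yields

$$
\chi(\omega,\mathbf p)^{-1}=s+p^2+1+\frac v2\int\delta G_1+\frac{v^2}2\iint\frac1{E_1}\Big(\frac{W_1}{a_1'}-\delta W\Big). \tag{8}
$$

Write the last term as $v^2(\Pi_0+T\Pi_1+T^2\Pi_2)$. With derivatives taken at $s=p=0$,

$$
\begin{aligned}
K_t&=1+v\Big(\frac T8-\frac1{8e}\Big)+v^2\sum_jT^j\partial_s\Pi_j,\\
K_x&=1+v\Big(\frac T{12}-\frac1{16e}\Big)+v^2\sum_jT^j\partial_{p^2}\Pi_j .
\end{aligned}\tag{9}
$$

At $p=0$, put $\Sigma=\sum_i(s+2a_i)^{-1}$ and $\Sigma'=\sum_i[a_i(s+2a_i)]^{-1}$. Symmetrizing the integrands gives

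$$
\begin{aligned}
\Pi_0&=-\frac16\iint\frac{\Sigma^2}{s+E},\\
\Pi_1&=\frac16\iint\Big[\frac{\sigma\Sigma'}E+\frac{\Sigma}{s+E}\Big(\frac{3\sigma}E+\sigma\Sigma+\Sigma'\Big)\Big],\\
\Pi_2&=-\frac16\iint\frac1{abc}\Big[\Sigma'+\frac{s+2E}{s+E}\Sigma^2\Big].
\end{aligned}\tag{10}
$$

Differentiation and partial fractions lead to

$$
\begin{aligned}
8\,\partial_s\Pi_0&=J_{301}+2J_{211}+J_{202}+2J_{112},\\
-8\,\partial_s\Pi_1&=3J_{401}+5J_{302}+6J_{203}+7J_{311}+3J_{221}+18J_{212}+24J_{113},\\
4\,\partial_s\Pi_2&=3J_{411}+2J_{321}+8J_{312}+3J_{222}+20J_{213}+30J_{114}.
\end{aligned}\tag{11}
$$

At $s=0$, the symmetry of $\delta W$ allows us to replace $1/E_1$ by $\frac13\sum_i1/E_i$ and keep three times the term $i=1$ of $\delta W$. Choose $\mathbf k_1=\mathbf q_1+\mathbf p$ and $\mathbf k_{2,3}=\mathbf q_{2,3}$, and put $z=2\mathbf p\cdot\mathbf q_1+p^2$. Then

$$
\Pi_0=\iint f_0(z)\sum_i\frac1{E_i},\qquad \Pi_1=\iint\Big[f_1(z)\sum_i\frac1{E_i}+\frac{\sigma}{2aE(2a+z)}\Big], \tag{12}
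$$

$$
f_0=\frac{-1}{2(2a+z)(E+z)},\qquad f_1=\frac1{2(E+z)}\Big[\frac\sigma E+\frac1{a(a+z)}+\frac{1/b+1/c}{2a+z}\Big].
$$

We average over the direction of $\mathbf p$ and use $2\mathbf q_1\cdot\mathbf q_2=c-a-b+1$. The $p^2$ coefficient of $f\sum_i1/E_i$ then becomes

$$
\frac\sigma2f'-\frac{\sigma_2}4f+\frac1d\Big[\sigma(a-1)f''+\frac{\sigma_2-\sigma_3}2f+\Big(\frac{1-a}{a^2}+\frac{c-a-b+1}{b^2}\Big)f'\Big]_{z=0}.
$$

Therefore

$$
\partial_{p^2}\Pi_0=\partial_s\Pi_0+\frac{Y_0}{8d},\qquad \partial_{p^2}\Pi_1=\partial_s\Pi_1-\frac{J_{401}+2J_{311}}8+\frac{Y_1}{8d}, \tag{13}
$$

where

$$
\begin{aligned}
Y_0={}&J_{220}-3J_{301}-8J_{202}-12J_{103}-6J_{211}-8J_{112}+3J_{401}\\
&+4J_{302}+4J_{203}+4J_{311}+J_{221}+6J_{212}+8J_{113},\\
Y_1={}&16J_{401}+22J_{302}+32J_{203}+36J_{311}+11J_{221}+72J_{212}+100J_{113}\\
&-5J_{320}-16J_{501}-18J_{402}-16J_{303}-24J_{204}-28J_{411}\\
&-11J_{321}-46J_{312}-9J_{222}-72J_{213}-108J_{114}.
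\end{aligned}
$$

At $s=0$ the $T^2$ part of $\delta W$ equals $(a_1a_2a_3)^{-1}\sum_i1/a_i'$. Symmetrizing under $a_{1,2}\leftrightarrow a_{1,2}'$ removes $E_1$, so

$$
\begin{aligned}
\Pi_2&=-\frac12\iint\Big[\frac1{a_1a_1'^2a_2a_3}+\frac1{a_1a_1'a_2a_2'a_3}\Big],\\
\partial_{p^2}\Pi_2&=\tfrac12I_{411}+I_{321}+\tfrac1d\,(2I_{511}-2I_{411}+4I_{421}-6I_{321}+I_{331}+B_3^2).
\end{aligned}\tag{14}
$$

**Noise.** Take constant backgrounds $g_0\psi_0=M_0$ and $g_0\tilde\psi_0=\tilde M$. Let $U/g_0^2$ be the one-particle irreducible functional per unit volume and time, without the source term. At $\tilde M=0$ we have $H_0=-\partial_{\tilde M}U$ and $M_0K_n=\partial^2_{\tilde M}U$.

The quadratic action is $\tilde\varphi(-\partial_t-\alpha)\varphi+\frac12M_0\tilde\varphi^2-\frac12\tilde M\varphi^2$, with $\alpha=a-\tilde M$. Put $\Omega=(\alpha^2+M_0\tilde M)^{1/2}$ and $\rho=1/(\alpha+\Omega)$. For $t>0$ the propagator matrix of $(\varphi,\tilde\varphi)$ has rank one:

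$$
\frac{e^{-\Omega t}}{2\Omega\rho}\,(1,-\tilde M\rho)^{\mathsf T}(M_0\rho,1).
$$

The two vertices of the only two-loop vacuum diagram therefore factorize. With $\pi_1=\sum_i\rho_i$ and $\pi_2=\sum_{i<j}\rho_i\rho_j$,

$$
\begin{aligned}
U={}&-\tilde MM_0\Big(\tau_0+\frac{M_0-\tilde M}2\Big)-\frac v2\int(\Omega-\alpha)\\
&+\frac{v^2}6\iint\frac{M_0\tilde M(\pi_1+\tilde M\pi_2)(\pi_1-M_0\pi_2)}{(\Omega_1+\Omega_2+\Omega_3)\prod_i2\Omega_i\rho_i}.
\end{aligned}\tag{15}
$$

The first order in $\tilde M$ returns (7). The second order gives $K_n=1+v(\frac T8-\frac1{2e})+v^2\sum_jN_jT^j$, with

$$
\begin{aligned}
N_0&=-\tfrac{1-2e}4(J_{201}+2J_{111})+\tfrac18I_{211},\qquad N_2=\partial_s\Pi_2,\\
N_1&=-\tfrac e2I_{211}-\tfrac18(I_{221}+3J_{401}+2J_{302}+8J_{311}+2J_{221}+16J_{212}+18J_{113}).
\end{aligned}\tag{16}
$$

The equality $N_2=\partial_s\Pi_2$ is a check. The highest power of $T$ comes from diagrams without the vertex $\tilde\varphi^2\varphi$. These are the diagrams of relaxational dynamics with additive noise, which obeys the fluctuation-dissipation theorem [10].

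**Integrals.** Differentiation with respect to the mass and integration by parts [11] give

$$
\begin{aligned}
&iJ_{i+1,j,l}+jJ_{i,j+1,l}+3lJ_{i,j,l+1}=(i+j+l-d)J_{ijl},\\
&iJ_{i+1,j,l}=2(i-l)J_{ijl}-iJ_{i+1,j,l-1}+2iJ_{i+1,j-1,l}+4lJ_{i-1,j,l+1}+2lJ_{i,j-1,l+1},\\
&iI_{i+1,j,l}+jI_{i,j+1,l}+lI_{i,j,l+1}=(i+j+l-d)I_{ijl},\\
&2iI_{i+1,j,l}=(2i+l-d)I_{ijl}-l\,(I_{i,j,l+1}-I_{i-1,j,l+1}+I_{i,j-1,l+1}).
\end{aligned}\tag{17}
$$

The second and fourth identities follow from $\partial_{\mathbf q_1}\!\cdot\mathbf q_2$ and $\partial_{\mathbf q_1}\!\cdot\mathbf q_1$, respectively. The starting values are $J_{ij0}=I_{ij0}=B_iB_j$ and

$$
J_{i0l}=\frac{B_l}{2^l}\int_{\mathbf q_1}\frac{[\frac34(a+1)]^{2-l-e}}{a^i},\qquad 3J_{111}=I_{111}=\frac{9\Lambda-3/e^2}{2(1-e)(1-2e)}+O(e). \tag{18}
$$

The last integral is taken from the appendix of [6], whose constant $I$ equals $-3\Lambda$. Here

$$
\Lambda=\sum_{n\ge0}\big[(3n+1)^{-2}-(3n+2)^{-2}\big]=0.7813024\dots
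$$

Let $L=\ln\frac43$, $\ell=\ln2$, $\kappa=(4/3)^e$ and $P=1+1/e$. Up to terms $O(e)$, Eqs. (17) and (18) give

$$
\begin{aligned}
J_{201}&=\kappa\big(\tfrac3{4e}+\tfrac94-\tfrac32\ell\big),& J_{102}&=-\kappa\big(\tfrac1{8e^2}+\tfrac3{8e}+\tfrac78-\tfrac\ell2\big),\\
J_{301}&=-\tfrac{3\kappa}{16e^2(1-e)},& J_{202}&=\kappa\big(\tfrac1{8e^2}-\tfrac1{8e}-\tfrac18+\tfrac\ell2\big),\\
J_{211}&=\tfrac{1-3\kappa/4}{e^2(1-e)},& J_{112}&=\tfrac{\kappa-1}{2e^2(1-e)}-\tfrac\Lambda2,
\end{aligned}\tag{19}
$$

$$
\begin{aligned}
24J_{103}&=P+L-4\ell,& 4J_{401}&=2\ell-P-L,& 8J_{302}&=P+L-4\ell,\\
12J_{203}&=2\ell-1,& 4J_{311}&=P-L+2\ell-4\Lambda,& J_{221}&=2\ell-L-\Lambda,\\
J_{212}&=\Lambda-\ell,& 6J_{113}&=L+2\ell-2\Lambda,& 32J_{501}&=-3(P+L),\\
24J_{402}&=P-4+L+4\ell,& 24J_{303}&=3-4\ell,& 54J_{204}&=3\ell-2,\\
12J_{411}&=P+2-9L,& 2J_{321}&=1-3L,& 6J_{312}&=7L+\ell-2\Lambda-1,\\
3J_{222}&=5L+2\ell-\Lambda-2,& 6J_{213}&=1-4L-2\ell+2\Lambda,& 54J_{114}&=9L+6\ell-6\Lambda-2,
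\end{aligned}
$$

$$
\begin{gathered}
I_{211}=\tfrac1{2e^2(1-e)}-\tfrac32\Lambda,\quad I_{221}=\Lambda,\quad I_{311}=\tfrac P2-\Lambda,\quad I_{321}=\tfrac16,\quad I_{411}=\tfrac P6+\tfrac29-\tfrac\Lambda3,\\
I_{421}=\tfrac\Lambda9-\tfrac1{54},\quad I_{331}=\tfrac{11}{36}-\tfrac\Lambda3,\quad I_{511}=\tfrac P{12}+\tfrac{11}{54}-\tfrac29\Lambda .
\end{gathered}
$$

Substituting these into (11), (13), (14) and (16), we find

$$
\begin{aligned}
\partial_s\Pi_0&=\tfrac7{128e^2}+\tfrac{3-9L}{128e}+c^t_0,&\partial_s\Pi_1&=-\tfrac{13}{64e}+\tfrac3{128}+c^t_1,&\partial_s\Pi_2&=\tfrac P{16}+c^t_2,\\
\partial_{p^2}\Pi_0&=\tfrac{13}{512e^2}+\tfrac{19-70L}{1024e}+c^x_0,&\partial_{p^2}\Pi_1&=-\tfrac{23}{192e}+\tfrac1{64}+c^x_1,&\partial_{p^2}\Pi_2&=\tfrac P{24}+c^x_2,\\
N_0&=\tfrac5{16e^2}+\tfrac1{8e}+c^n_0,&N_1&=-\tfrac7{16e}+\tfrac3{128}+c^n_1,&N_2&=\tfrac P{16}+c^n_2 .
\end{aligned}\tag{20}
$$

The constants are listed in Table 1.

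**Table 1.** Finite two-loop coefficients. The last row enters Eq. (29).

| | $j=0$ | $j=1$ | $j=2$ |
|---|---|---|---|
| $c^t_j$ | $\frac{6-26L-9L^2+16\ell-32\Lambda}{256}$ | $\frac{-21+14L+8\ell}{128}$ | $\frac{14+27L-12\Lambda}{144}$ |
| $c^x_j$ | $\frac{125-494L-210L^2+160\ell-320\Lambda}{6144}$ | $\frac{-59+27L-66\ell+108\Lambda}{576}$ | $\frac{17-12\Lambda}{144}$ |
| $c^n_j$ | $\frac{2-3L+6\ell-15\Lambda}{16}$ | $\frac{-59+24L+24\ell-16\Lambda}{128}$ | $\frac{14+27L-12\Lambda}{144}$ |
| $c^h_j$ | $\frac{25-6L+12\ell-24\Lambda}{64}$ | $\frac{1-3\Lambda}{16}$ | |

**Variance.** The variance is $G$ at zero momentum. Put

$$
\bar a=a+\tfrac12,\quad \bar b=b+\tfrac12,\quad \bar E=E+1,\quad w=\frac1{2a+1},\quad \phi(a)=\frac2a-\frac3{2\bar a},\quad Q=\ln\tfrac32 .
$$

Then $W(a,a,1)=T\phi(a)-T^2/a^2$, and

$$
G^{(1)}(0)=-\frac T2B_\phi+\frac{T^2}{2e},\qquad B_\phi=\int_{\mathbf q_1}\phi=B_1\big[2-\tfrac94(\tfrac23)^e\big]. \tag{21}
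$$

The last two equations of (4) give

$$
\begin{aligned}
G^{(2)}(0)=-\frac12\int_{\mathbf q_1}w\Big\{&2G^{(1)}(\mathbf q_1)\Big(1-T-\frac Ta\Big)+G^{(1)}(0)\Big(1-\frac{2T}a\Big)\\
&-\int_{\mathbf q_2}\big[X(\mathbf q_1,\mathbf q_2,\mathbf q_3,0)+\tfrac12X(\mathbf q_1,-\mathbf q_1,\mathbf q_2,-\mathbf q_2)\big]\Big\},
\end{aligned}\tag{22}
$$

where $X\sum_ia_i=\sum_{i<j}(1-T/a_i-T/a_j)\,W(\mathbf k_i+\mathbf k_j,\mathbf k_l,\mathbf k_m)$.

Write $G^{(2)}(0)=V_1T+V_2T^2+V_3T^3$. The coefficient $V_1$ affects only the normalization and is not needed. In the highest power of $T$ the fluctuation-dissipation theorem gives $V=T\chi$. Equations (8) and (14) then yield

$$
V_3=\frac{B_2^2}4+\frac{I_{311}+I_{221}}2=\frac1{4e^2}+\frac P4 .
$$

For $V_2$, partial fractions and the symmetry $b\leftrightarrow c$ give $-2V_2=J_{301}+2J_{211}+\iint w\mathcal F$, with

$$
\begin{aligned}
\mathcal F={}&\Big(\frac{3+5a}{a^2}-\frac1{a+1}\Big)\frac1{bc}-\frac3{\bar a\bar bc}+\frac{3\sigma}{E\bar E}-\frac2{a(a+1)b\bar E}-\frac3{2a\bar a\bar b\bar E}\\
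&-\frac1{a^2(a+b)c}+\frac1{2b^2}+\frac{\phi(b)}a+\frac1{4(a+b)}\Big[\frac1{a^2}+\frac1{b^2}+\frac{2\phi(b)}a+\frac{2\phi(a)}b\Big].
\end{aligned}\tag{23}
$$

Every $\mathbf q_2$ integral here is a tadpole or a bubble. A bubble equals $1/e-\mathcal B+O(e)$, where

$$
\mathcal B(p^2,m_1,m_2)=\int_0^1dt\,\ln[t(1-t)p^2+(1-t)m_1+tm_2].
$$

There is an extra factor $\frac12$ when one denominator is $E$ or $\bar E$. Put $r=\frac34(a+1)$ and $\bar r=r+\frac12$. The denominators $bc$, $\bar bc$, $(a+b)c$, $bE$, $b\bar E$, $\bar b\bar E$ give, in this order,

$$
\begin{aligned}
\mathcal B_1&=\mathcal B(q_1^2,1,1),&\mathcal B_2&=\mathcal B(q_1^2,1,\tfrac32),&\mathcal B_3&=\mathcal B(q_1^2,1,a+1),\\
\mathcal B_4&=\mathcal B(\tfrac14q_1^2,1,r),&\mathcal B_5&=\mathcal B(\tfrac14q_1^2,1,\bar r),&\mathcal B_6&=\mathcal B(\tfrac14q_1^2,\tfrac32,\bar r).
\end{aligned}
$$

At large $a$ we have $\int_{\mathbf q_2}1/(bE^2)\simeq\mathcal L\,a^{-1-e}$, where

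$$
\mathcal L=\tfrac14\int_0^1dt\,t^{-e}(1-\tfrac t4)^{-1-e}=L+e\big[\mathrm{Li}_2(\tfrac14)+\tfrac12L^2\big]+O(e^2).
$$

Separating the terms that diverge at large $a$,

$$
\begin{aligned}
w\int_{\mathbf q_2}\mathcal F={}&w\Big(\frac{B_2}2+\frac{B_2}{4a}+\frac{B_\phi}a\Big)+\frac1{2a^2}\int_{\mathbf q_2}\Big(\frac1{bc}+\frac3{E^2}\Big)+\frac{3\mathcal L}{a^{2+e}}\\
&+\frac1e\Big[\frac7{8a^2}+\frac1{2a}-\frac1{2\bar a}-\frac9{8\bar a^2}\Big]+\frac{w\mathcal Z}{a^2}+O(e),
\end{aligned}\tag{24}
$$

$$
\begin{aligned}
\mathcal Z={}&3a(\mathcal B_2-\mathcal B_1)-\Big(\frac72-\frac1{a+1}\Big)\mathcal B_1-3aw\mathcal B_2+\mathcal B_3+3a^2(\mathcal B_5-\mathcal B_4)\\
&+\frac{a\mathcal B_5}{a+1}+\frac32aw\mathcal B_6-3L(2a+1)+\frac38\ln r+\frac{3a}4\Big(1-2\bar r\ln\frac{\bar r}r\Big)\\
&+\frac{3aw-1}4+\frac{3(a+1)\ln(a+1)}{2(4a^2-1)}-\frac{9Qa}{4(2a-1)} .
\end{aligned}
$$

The second line of (24) is integrable at large $a$. All terms except the last integrate to $I_{211}$, $J_{202}$ or one-loop expressions. We obtain

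$$
-2V_2=\frac5{8e^2}+\frac{5-9Q}{8e}+\frac34(1+\ell-\Lambda)-\frac{27}8L+\frac32\mathrm{Li}_2(\tfrac14)-\frac{15}4Q+\frac{63}{16}Q^2+\mathcal K, \tag{25}
$$

$$
\mathcal K=\int_1^\infty\frac{(a-1)\,\mathcal Z\,da}{a^2(2a+1)}\approx-0.3187 . \tag{26}
$$

This value was obtained by hand with the six-point Gauss–Legendre rule in $t=a^{-1/3}$. In order of increasing $t$, the values of $\mathcal Z$ at the nodes are

$$
-14.25,\quad-5.401,\quad-2.043,\quad-1.183,\quad-1.017,\quad-0.976 .
$$

The same rule reproduces the finite parts of $I_{311}$ and $J_{311}$ to better than $10^{-4}$.

## 4 Scaling formulation of fluctuations and response

The renormalization constants of minimal subtraction are [2, 6]

$$
\begin{aligned}
Z_1&=1+\tfrac u{8e}+u^2\big(\tfrac7{128e^2}+\tfrac{9L-6}{128e}\big),& Z_2&=1+\tfrac u{16e}+u^2\big(\tfrac{13}{512e^2}+\tfrac{70L-31}{1024e}\big),\\
Z_3&=1+\tfrac u{4e}+u^2\big(\tfrac1{8e^2}-\tfrac5{64e}\big),& Z_4&=1+\tfrac u{2e}+u^2\big(\tfrac5{16e^2}-\tfrac7{32e}\big).
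\end{aligned}\tag{27}
$$

We set the renormalization scale to one. Then $\tau_0=Z_3\tau/Z_2$, $M_0=Z_4M/Z_2$ and $G_\varepsilon g_0^2=uZ_4^2/(Z_1Z_2^2)$. The renormalized observables are $Z_2h_0/m_0$, $Z_1K_t$, $Z_2K_x$, $Z_4K_n$ and $V/Z_1$. From here on $h/m$, $K_t$, $K_x$, $K_n$ and $V$ denote these quantities.

It suffices to evaluate them on the line $\tau+M=1$. There, with $y=M/2$,

$$
\tilde\tau_0=\frac{Z_3+2y(Z_4-Z_3)}{Z_2},\qquad T=\frac{yZ_4}{Z_2\tilde\tau_0},\qquad v=\frac{uZ_4^2\,\tilde\tau_0^{-e}}{Z_1Z_2^2}. \tag{28}
$$

Substitution in the results of Sec. 3 gives, through second order in $u\sim\varepsilon$,

$$
\begin{aligned}
h/m&=1-y-\tfrac u4(1+e)+u^2(c^h_0+c^h_1y),\\
K_i&=1+uk_iy+u^2(c^i_0+c^i_1y+c^i_2y^2),\qquad k_t=k_n=\tfrac18,\quad k_x=\tfrac1{12},\\
V&\propto y\exp\big[u^2(c^Vy+\tfrac14y^2)\big],
\end{aligned}\tag{29}
$$

where

$$
c^V=-\tfrac14+\tfrac{27}{16}(L-Q^2)+\tfrac38(\Lambda-\ell)+\tfrac34\big[Q-\mathrm{Li}_2(\tfrac14)\big]-\tfrac12\mathcal K\approx0.2538 .
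$$

All poles in $h/m$, in the $K_i$ and in the $y$-dependence of $V$ cancel. This tests each two-loop coefficient separately against the independently known constants (27). The first line of (29) agrees with Eq. (21) of [6].

At the fixed point $u_*=\frac23\varepsilon+\frac{169+106L}{432}\varepsilon^2+\dots$, the RG equation [4, 6] makes each observable homogeneous:

$$
O(\tau,M)=l^{\Delta}O(\tau/l,\,M/l^\beta). \tag{30}
$$

For $h/m,K_t,K_x,K_n,V$ the exponents $\Delta$ are $\gamma$, $\gamma-\nu_\parallel$, $\gamma-2\nu_\perp$, $\gamma-\beta$ and $-\gamma'=2\beta-d\nu_\perp$. To first order they equal $1+\frac u4$, $\frac u8$, $\frac u{16}$, $\frac u2$ and $-\frac u8$, while $\beta=1-\frac u4$.

The active state at $h=0$ lies at

$$
y_c=1-\tfrac u4(1+e)+u^2(c_0^h+c_1^h)=1-\tfrac\varepsilon6-0.146942\,\varepsilon^2 .
$$

Following [6], we put $\tau=R(1-\theta)$ and $M=c_mR^\beta\theta$, with $c_m$ chosen so that this state has $\theta=2$. The absorbing phase has $\theta=0$.

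The choice $l=R/\lambda$ maps $(R,\theta)$ onto our line if $\lambda(1-\theta)+c_m\lambda^\beta\theta=1$. Solving this condition,

$$
\lambda^{-1}=1+(1-y_c)\theta+\tfrac{u^2}{16}\theta^2+O(u^3),\qquad 2y=c_m\lambda^\beta\theta=\theta\big[1+\tfrac u4(1-\theta)+O(u^2)\big]. \tag{31}
$$

The first line of (29) then reproduces the known results [6]

$$
h\propto R^{\beta\delta}\theta(2-\theta),\qquad \chi\propto R^{-\gamma}F_\chi,\qquad F_\chi=\frac{1-(1-\beta)\theta}{(1-\theta)^2+\beta\delta\,\theta(1-\theta/2)} . \tag{32}
$$

The same substitution in $K_i$, whose exponent is $u\Delta_i+O(u^2)$, gives $K_i\propto R^\Delta F_i$ with

$$
F_i=1+\frac{uk_i}2\theta+u^2\Big[\Big(\frac{\Delta_i}4+\frac{k_i}8+\frac{c^i_1}2\Big)\theta+\Big(\frac{c^i_2}4-\frac{k_i}8\Big)\theta^2\Big].
$$

For the variance it gives $V\propto R^{-\gamma'}\theta\,\lambda^{\beta+\gamma'}\exp[u^2(c^V\theta/2+\theta^2/16)]$.

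Setting $u=u_*$, we arrive at the main result. For $0\le\theta\le2$, up to nonuniversal constant factors and corrections $O(\varepsilon^3)$,

$$
\boxed{\;\xi_\parallel\propto R^{-\nu_\parallel}F_\chi F_t,\quad \xi_\perp^2\propto R^{-2\nu_\perp}F_\chi F_x,\quad C\propto R^{-\gamma}\theta F_\chi^2F_n,\quad V\propto\frac{R^{-\gamma'}\theta}{1+\varsigma\theta}\;} \tag{33}
$$

with

$$
\begin{aligned}
F_t&=1+\Big(\frac\varepsilon{24}+\frac{61+274L+96\ell}{6912}\varepsilon^2\Big)\theta+\frac{5+27L-12\Lambda}{1296}\varepsilon^2\theta^2,\\
F_x&=1+\Big(\frac\varepsilon{36}+\frac{53+214L-264\ell+432\Lambda}{10368}\varepsilon^2\Big)\theta+\frac{11-12\Lambda}{1296}\varepsilon^2\theta^2,\\
F_n&=1+\Big(\frac\varepsilon{24}+\frac{394L+288\ell-192\Lambda-107}{6912}\varepsilon^2\Big)\theta+\frac{5+27L-12\Lambda}{1296}\varepsilon^2\theta^2,\\
\varsigma&=1-y_c-\Big(\frac1{72}+\frac29c^V\Big)\varepsilon^2\approx\frac\varepsilon6+0.0766\,\varepsilon^2 .
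\end{aligned}\tag{34}
$$

**Amplitude ratios.** Let the labels $-$ and $+$ refer to $\tau<0$ and $\tau>0$ at equal $|\tau|$ and $h$. By (32), these two states have the same $R$ and are related by $\theta\to2-\theta$. For $h\to0$ we use $F_\chi(2)=2\beta-1=1-\frac\varepsilon3+\frac{11-106L}{864}\varepsilon^2$ and obtain

$$
\begin{aligned}
\frac{\xi_\parallel^-}{\xi_\parallel^+}&=1-\frac\varepsilon4+\frac{187+414L+288\ell-384\Lambda}{10368}\varepsilon^2=1-\frac\varepsilon4+0.01984\,\varepsilon^2,\\
\frac{\xi_\perp^-}{\xi_\perp^+}&=1-\frac{5\varepsilon}{36}+\frac{99-422L-264\ell+240\Lambda}{10368}\varepsilon^2=1-\frac{5\varepsilon}{36}-0.00172\,\varepsilon^2,\\
\frac{(C/m)_-}{(C/m)_+}&=1-\frac{7\varepsilon}{12}+0.03709\,\varepsilon^2 .
\end{aligned}\tag{35}
$$

In $d=3$ the first two series give $0.77$ and $0.86$. One may instead combine $F_t(2)$ and $F_x(2)$ with the measured ratio $\chi_-/\chi_+=0.65(3)$ [9], which gives $0.75$ and $0.85$. In $d=2$ the two procedures give $0.58,\,0.72$ and $0.36,\,0.58$, so the expansion is only qualitative there.

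Hyperscaling makes $R_\xi=C/(m^2\xi_\perp^d\xi_\parallel)$ universal in the active phase at $h=0$. The renormalization constants cancel in it, leaving

$$
R_\xi=\frac{u\,K_n\,\chi^{1-d/2}}{2G_\varepsilon\, y_c\,K_t\,K_x^{d/2}}\bigg|_{y=y_c},\qquad \chi^{-1}=\frac{(1-u^2c^h_1)\,y_c(2y_c-1)}{1-2(1-\beta)y_c}.
$$

The second formula follows by differentiating (30) at $h=0$ and using the slope of $h/m$ in (29). Expanding,

$$
R_\xi=\frac{u_*}{2G_\varepsilon}\exp\Big[-\frac\varepsilon9+\frac{9120(\ell-2\Lambda)+954L^2-2030L-2215}{20736}\,\varepsilon^2+O(\varepsilon^3)\Big]. \tag{36}
$$

Since $u_*=O(\varepsilon)$, the three-loop fixed point of [5] determines $R_\xi$ through order $\varepsilon^3$ by this formula.

**Comparison with simulations.** Lübeck and Willmann [9] plotted $V_-/V_+$ against $x\propto h|\tau|^{-\beta\delta}$. They normalized $m=|\tau|^\beta$ at $h=0$ and $m=h^{1/\delta}$ at $\tau=0$. Their data follow the mean-field curve with a rescaled argument,

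$$
\frac{V_-}{V_+}=\frac{\sqrt{1+4a_dx}+1}{\sqrt{1+4a_dx}-1}, \tag{37}
$$

where $a_3=2.12$ and $a_2=9.56$.

In their normalization, $x=2^{-\delta}\theta(2-\theta)(1-\theta)^{-\beta\delta}$ for $0<\theta<1$. Equation (33) gives

$$
\frac{V_-}{V_+}=\frac{(2-\theta)(1+\varsigma\theta)}{\theta\,[1+\varsigma(2-\theta)]}.
$$

This is identical to (37) with

$$
a_d=2^{\delta-2}(1-\theta)^{\beta\delta-2}\big[1+2\varsigma+\varsigma^2\theta(2-\theta)\big].
$$

Inserting $\delta=2+\varepsilon/3+0.13367\,\varepsilon^2$ and $\beta\delta=2+\varepsilon^2/18$ [6], we find

$$
\ln a_d=\frac{1+\ln2}3\,\varepsilon+0.190\,\varepsilon^2+\frac{\varepsilon^2}{36}\Big[\frac{4x}{1+4x}-\ln(1+4x)\Big]+O(\varepsilon^3). \tag{38}
$$

At first order $a_d$ is independent of $x$, so the observed form (37) is exact to that order. At second order the $x$-dependent term is smaller than $0.023\,\varepsilon^2$ in magnitude for $x\le1$.

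For $x\to0$, exponentiating (38) gives $a_3=2.13$ and $a_2=6.6$. The corresponding one-loop values are $1.76$ and $3.1$. Truncating the series for $a_d$ itself at second order gives $1.91$ and $3.5$, and the difference indicates the truncation error. In $d=3$ the result agrees with the simulation within this error. In $d=2$ it falls below the measured value.

## 5 Conclusion

We have extended the two-loop description of the stationary state of DP from the mean density to its variance, noise power, correlation length and relaxation time. The cumulant equations sum the diagrams before integration, and a few recurrences then give three of the four scaling functions in closed form. The variance requires one further constant, $\mathcal K$, which we evaluated by quadrature. It accounts for the shifted mean-field curve found in [9], and for the size of the shift in three dimensions.

The ratios (35) can be tested by measuring moments of finite clusters on both sides of the threshold. Quantitative predictions in $d\le2$ will require the next order. There the highest power of $T$ is again governed by equilibrium dynamics, while the intermediate powers call for numerical integration of the kind developed in [5, 7].
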